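\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[A short proof of the discrete second-order Poincar\'e inequality]{Berry-Esseen bounds for Rademacher functionals: a short proof of the second-order Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Berry-Esseen bound of Krokowski, Reichenbachs and Th\"ale for functionals of infinite, non-symmetric and non-homogeneous Rademacher sequences is given a short and self-contained proof. Besides Stein's equation, the proof uses one partially resampled copy of the sequence and the Cauchy-Schwarz inequality for Walsh coefficients. It applies to all square-integrable functionals, dispenses with two of the seven original error terms and enlarges none of the constants. Triangle counts in the Erd\H{o}s-R\'enyi random graph serve as an illustration.
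\end{abstract}

\maketitle

\section{Introduction}

A second-order Poincar\'e inequality bounds the distance between a random variable and a Gaussian one by moments of its first two derivatives. Such inequalities go back to Chatterjee \cite{Cha09}. By combining Stein's method with Malliavin calculus, they were obtained on the Wiener space in \cite{NPR09} and on the Poisson space in \cite{LPS}. For Rademacher sequences, where this combination was initiated in \cite{NPR10}, the inequality is the main result of Krokowski, Reichenbachs and Th\"ale \cite[Theorem 4.1]{KRT17}. It bounds the Kolmogorov distance
\[
d_K(F,N):=\sup_{z\in\R}\big|P(F\le z)-P(N\le z)\big|,\qquad N\sim\mathcal N(0,1),
\]
by a sum of seven terms.

The proof in \cite{KRT17} starts from an abstract Malliavin-Stein bound, whose derivation follows \cite{KRT16}. The inverse Ornstein-Uhlenbeck operator is then removed from this bound by means of an integral representation and Mehler's formula. The jump in Stein's equation is handled by the divergence operator, an extended integration-by-parts formula and the Skorohod isometry. The closest later work, and the simplest treatment known to us, is that of Eichelsbacher, Redno\ss, Th\"ale and Zheng \cite{ERTZ}, whose version of the inequality is the one in current use, see for example \cite{SuZheng}. They showed that two of the seven terms are superfluous. Their tool is a monotonicity property of the solution of Stein's equation, first exploited in this way by Shao and Zhang \cite{SZ} and used for Poisson functionals in \cite{LPY}. The inverse Ornstein-Uhlenbeck operator, its semigroup representation and the divergence all remain part of that argument, as do questions about operator domains, on which see \cite{Doe}.

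We give a proof that needs none of these. The result, Theorem \ref{thm:main} below, is the five-term inequality with constants small enough to imply \cite[Theorem 4.1]{KRT17} exactly as stated there, and without its assumption that $F$ be in the domain of the gradient. There are three simplifications.
\begin{itemize}
\item[(i)] The divergence, the integration by parts and the Skorohod isometry are replaced by one weighted Cauchy-Schwarz inequality for Walsh coefficients (Proposition \ref{prop:CS}).
\item[(ii)] We use a single resampled sequence $\widetilde X$ and do not average over it. All four error terms involving second-order gradients then come from one estimate (Proposition \ref{prop:gradient}), which needs only that $\widetilde X$ is a coordinatewise resampling with the same law as $X$.
\item[(iii)] Gradients are applied only to finite sums, and one numerical sequence is passed to the limit. No domains or exchanges of operators with series have to be discussed.
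\end{itemize}

The underlying ideas have a history. The division of Stein's identity into a variance term and a remainder is the usual one, and the monotonicity argument is taken from \cite{SZ,LPY,ERTZ}. The sequence $\widetilde X$ is the Ornstein-Uhlenbeck process of \cite{KRT17} at an exponential time, a randomization which appears on the Wiener space in \cite{NPR09}. The covariance identity it satisfies is known in semigroup form \cite{Pri}, and \cite{BGH,Cha08} contain close relatives. The grouping of factors in Proposition \ref{prop:gradient} is that of \cite{LPS,KRT17}. Finally, the two parts of Proposition \ref{prop:CS} are dual forms of the Poincar\'e inequality and of the standard $L^2$-bound for the divergence. Our contribution is the short route through these ideas. Everything we use is proved below.

\medskip

The applications to random graphs and percolation in \cite{KRT17} follow from Theorem \ref{thm:main} by the computations given there. We revisit only the number $T$ of \textit{triangles in the Erd\H{o}s-R\'enyi random graph} $G(n,p)$, for which \cite{KRT17} also needs bounds on high moments of $T$. We write $x_n\asymp y_n$ if $x_n=\cO(y_n)$ and $y_n=\cO(x_n)$.

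\begin{theorem}[{\cite[Theorem 1.1]{KRT17}}]\label{thm:triangles}
Let $\alpha\in[0,1)$ and $p\asymp n^{-\alpha}$, with $p$ bounded away from $1$. Then $F:=(T-\E[T])/\sqrt{\Var[T]}$ satisfies
\[
d_K(F,N)=\begin{cases}
\cO(n^{-1+\alpha})&\text{if }0\le\alpha\le\frac12,\\
\cO(n^{-3/4+\alpha/2})&\text{if }\frac12<\alpha\le\frac23,\\
\cO(n^{-5(1-\alpha)/4})&\text{if }\frac23<\alpha<1.
\end{cases}
\]
\end{theorem}

The condition that $p$ stay away from $1$ matters only for $\alpha=0$ and is implicit in the variance asymptotics used in \cite{KRT17}. For $\alpha>0$, better rates have since been found by arguments adapted to subgraph counts \cite{PS,ERTZ}.

Section \ref{sec:prelim} deals with Walsh coefficients and Stein's equation, and Section \ref{sec:resample} with the resampled sequence. The general bound is stated and proved in Section \ref{sec:main}. Theorem \ref{thm:triangles} is deduced from it in Section \ref{sec:graph}.

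\section{Preliminaries}\label{sec:prelim}

\subsection{Set-up}

Let $X=(X_k)_{k\in\N}$ be independent random variables with $P(X_k=+1)=p_k\in(0,1)$ and $P(X_k=-1)=q_k:=1-p_k$. Put
\[
\sigma_k:=\sqrt{p_kq_k},\qquad Y_k:=\frac{X_k-p_k+q_k}{2\sigma_k},\qquad Y_S:=\prod_{k\in S}Y_k .
\]
Throughout, $S$ denotes a finite subset of $\N$. A \textit{functional} is a measurable real function of $X$, and the letters $F,G,H$ are reserved for functionals. The letters $U,V,u_k$ stand for measurable functions of $(X,\xi)$, where $\xi$ is an auxiliary random element independent of $X$, to be chosen in Section \ref{sec:resample}. We write $\|U\|:=(\E[U^2])^{1/2}$.

The $Y_S$ are orthonormal, and those with $S\subseteq\{1,\dots,n\}$ span the functions of $X_1,\dots,X_n$. Hence they form an orthonormal basis of the square-integrable functionals. For $G,U\in L^2$, the Walsh coefficients $\widehat U(S):=\E[UY_S]$ therefore satisfy
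\begin{equation}\label{eq:parseval}
\E[GU]=\sum_S\widehat G(S)\widehat U(S)\qquad\text{and}\qquad\sum_S\widehat U(S)^2\le\|U\|^2 .
\end{equation}

\subsection{The discrete gradient}

Let $U_k^\pm$ arise from $U$ by setting $X_k=\pm1$, with $\xi$ and the other coordinates unchanged, and define
\[
D_kU:=\sigma_k(U_k^+-U_k^-).
\]
As both values of $X_k$ have positive probability, $D_k$ maps $L^r$ into $L^r$ for every $r\geq 1$. Checking the two cases $X_k=\pm1$ gives the product rule
\begin{equation}\label{eq:product}
D_k(UV)=V\,D_kU+U\,D_kV-\sigma_k^{-1}X_k\,(D_kU)(D_kV).
\end{equation}
Since $Y_k$ takes the values $q_k/\sigma_k$ and $-p_k/\sigma_k$, averaging $UY_k$ over $X_k$ yields $D_kU$. Moreover, $D_kU$ does not depend on $X_k$. Thus, for $U\in L^2$,
\begin{equation}\label{eq:shift}
\widehat{D_kU}(S)=\1_{\{k\notin S\}}\,\widehat U(S\cup\{k\}).
\end{equation}

\begin{proposition}\label{prop:CS}
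Let $G$ be a bounded functional and $U,u_1,\dots,u_n\in L^2$. Then
\begin{align}
|\Cov(G,U)|&\le\sqrt{\Var[G]}\;\Big(\sum_{\ell=1}^\infty\|D_\ell U\|^2\Big)^{1/2},\label{eq:CS1}\\
\Big|\sum_{k=1}^n\E[u_kD_kG]\Big|&\le\sqrt{\Var[G]}\;\Big(\sum_{k=1}^n\Big(\|u_k\|^2+\sum_{\ell=1}^\infty\|D_\ell u_k\|^2\Big)\Big)^{1/2}.\label{eq:CS2}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq:shift} and \eqref{eq:parseval},
\begin{equation}\label{eq:energy}
\sum_S|S|\,\widehat U(S)^2=\sum_\ell\sum_S\widehat{D_\ell U}(S)^2\le\sum_\ell\|D_\ell U\|^2 .
\end{equation}
As $\Cov(G,U)=\sum_{S\ne\emptyset}\widehat G(S)\widehat U(S)$, the Cauchy-Schwarz inequality gives \eqref{eq:CS1}. In the same way, the left-hand side of \eqref{eq:CS2} equals
\[
\Big|\sum_{k\le n}\sum_{S\not\ni k}\widehat G(S\cup\{k\})\,\widehat{u_k}(S)\Big|
\le\Big(\sum_{k\le n}\sum_{S\ni k}\frac{\widehat G(S)^2}{|S|}\Big)^{1/2}\Big(\sum_{k\le n}\sum_S(1+|S|)\,\widehat{u_k}(S)^2\Big)^{1/2}.
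\]
Each $S\neq\emptyset$ occurs at most $|S|$ times in the first bracket, which is therefore at most $\Var[G]$. To the second bracket apply \eqref{eq:parseval} and \eqref{eq:energy}.
\end{proof}

\subsection{Stein's equation}

Let $\varphi$ and $\Phi$ be the density and the distribution function of $N$. The following facts are classical, see \cite[Lemma 2.3]{CGS}.

\begin{proposition}\label{prop:stein}
For every $z\in\R$ there are a Lipschitz function $f$, an everywhere defined version $f'$ of its derivative, and an increasing function $w:\R\to[-1,1]$ such that, for all $x,y\in\R$,
\begin{gather}
f'(x)-xf(x)=\1_{\{x\le z\}}-\Phi(z),\label{eq:stein}\\
|f'(y)-f'(x)|\le\min\{1,|w(y)-w(x)|\}.\label{eq:dominate}
\end{gather}
\end{proposition}

\begin{proof}
The continuous function $f(x):=\Phi(x\wedge z)(1-\Phi(x\vee z))/\varphi(x)$ satisfies \eqref{eq:stein} for $x\ne z$, and we define $f'(z)$ by \eqref{eq:stein}. Differentiating $\Phi(x)/\varphi(x)=\int_0^\infty e^{xs-s^2/2}\,ds$ shows that $M(x):=1+x\Phi(x)/\varphi(x)=\int_0^\infty se^{xs-s^2/2}\,ds$ is positive and increasing. Hence
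\[
h(x):=xf(x)-\Phi(z)=\begin{cases}(1-\Phi(z))M(x)-1&\text{if }x\le z,\\-\Phi(z)M(-x)&\text{if }x\ge z,\end{cases}
\]
is increasing with values in $(-1,0)$. In particular, $f'=h+\1_{(-\infty,z]}$ is bounded. Put $w:=h+\1_{(z,\infty)}$. For $x<y$, the two numbers $h(y)-h(x)$ and $\1_{\{x\le z<y\}}$ lie in $[0,1]$. Their difference is $f'(y)-f'(x)$ and their sum is $w(y)-w(x)$, which proves \eqref{eq:dominate}.
\end{proof}

\section{The resampled sequence}\label{sec:resample}

Take $\xi:=(X',\tau,\tau_1,\tau_2,\dots)$, where $X'$ is a copy of $X$, the variables $\tau,\tau_1,\tau_2,\dots$ are uniform on $[0,1]$, and $X,X',\tau,\tau_1,\tau_2,\dots$ are independent. Define
\[
\widetilde X_k:=\begin{cases}X_k&\text{if }\tau_k\le\tau,\\X_k'&\text{if }\tau_k>\tau,\end{cases}
\qquad\text{and}\qquad\widetilde H:=H(\widetilde X)
\]
for every functional $H$. Given $\tau,\tau_1,\tau_2,\dots$, the sequence $\widetilde X$ has the law of $X$. So $\widetilde H$ has the law of $H$.

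\begin{proposition}\label{prop:cov}
For square-integrable functionals $F$ and $G$,
\[
\Cov(F,G)=\sum_{k=1}^\infty\E\big[\widetilde{D_kF}\;D_kG\big].
\]
\end{proposition}

\begin{proof}
Given $X,\tau,\tau_1,\tau_2,\dots$, the mean of $\widetilde{Y_S}$ is $Y_S$ if $\tau_k\le\tau$ for all $k\in S$, and zero otherwise. The former event has probability $\int_0^1t^{|S|}\,dt=1/(1+|S|)$. Since $H\mapsto\widetilde H$ is a linear isometry, expanding $H\in L^2$ shows that $\E[\widetilde HY_S]=\widehat H(S)/(1+|S|)$. By \eqref{eq:parseval} and \eqref{eq:shift}, the $k$th term of the series is thus
\[
\sum_{S\ni k}\frac{\widehat F(S)\widehat G(S)}{|S|}.
\]
Summing over $k$ gives $\sum_{S\ne\emptyset}\widehat F(S)\widehat G(S)=\Cov(F,G)$, all series being absolutely convergent.
\end{proof}

For a functional $F$ we abbreviate from now on
\[
a_k:=D_kF\qquad\text{and}\qquad b_{k\ell}:=D_\ell D_kF .
\]

\begin{proposition}\label{prop:gradient}
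Suppose that $a_k\in L^4$ for all $k$, and let $V_k$ be either $a_k\widetilde a_k$ or $a_k|\widetilde a_k|$. Then, for every finite $K\subset\N$ and every $\ell\in\N$,
\[
\Big\|D_\ell\sum_{k\in K}V_k\Big\|^2\le\sum_{j,k\in K}\Big(6\,\|a_ja_k\|\,\|b_{j\ell}b_{k\ell}\|+3\,\sigma_\ell^{-2}\,\|b_{j\ell}b_{k\ell}\|^2\Big).
\]
\end{proposition}

\begin{proof}
The definition of $\widetilde X$ gives $D_\ell\widetilde a_k=\1_{\{\tau_\ell\le\tau\}}\widetilde b_{k\ell}$, and the triangle inequality gives $\big|D_\ell|\widetilde a_k|\big|\le|D_\ell\widetilde a_k|$. So in both cases \eqref{eq:product} yields
\begin{equation}\label{eq:three}
|D_\ell V_k|\le|b_{k\ell}\,\widetilde a_k|+|a_k\,\widetilde b_{k\ell}|+\sigma_\ell^{-1}|b_{k\ell}\,\widetilde b_{k\ell}|.
\end{equation}
For any functionals $G_k,H_k\in L^4$, the Cauchy-Schwarz inequality and the equality in law of $\widetilde X$ and $X$ show that
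\[
\Big\|\sum_{k\in K}|G_k\widetilde H_k|\Big\|^2=\sum_{j,k\in K}\E\big[|G_jG_k|\,|\widetilde H_j\widetilde H_k|\big]\le\sum_{j,k\in K}\|G_jG_k\|\,\|H_jH_k\|.
\]
Sum \eqref{eq:three} over $K$, use $(x+y+z)^2\le3(x^2+y^2+z^2)$, and apply the last display to each of the three sums.
\end{proof}

\section{A general Berry-Esseen bound}\label{sec:main}

The bound involves the following five quantities, in which all indices run over $\N$:
\begin{align*}
B_1&:=\sum_{j,k,\ell}\big(\E[(D_jF)^2(D_kF)^2]\big)^{1/2}\big(\E[(D_\ell D_jF)^2(D_\ell D_kF)^2]\big)^{1/2},\\
B_2&:=\sum_{j,k,\ell}\frac1{p_\ell q_\ell}\,\E[(D_\ell D_jF)^2(D_\ell D_kF)^2],\\
B_3&:=\sum_k\frac1{p_kq_k}\,\E[(D_kF)^4],\\
B_4&:=\sum_{k,\ell}\frac1{p_kq_k}\big(\E[(D_kF)^4]\big)^{1/2}\big(\E[(D_\ell D_kF)^4]\big)^{1/2},\\
B_5&:=\sum_{k,\ell}\frac1{p_kq_kp_\ell q_\ell}\,\E[(D_\ell D_kF)^4].
\end{align*}

\begin{theorem}\label{thm:main}
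Every functional $F$ with $\E[F]=0$ and $\E[F^2]=1$ satisfies
\begin{equation}\label{eq:main}
d_K(F,N)\le\tfrac12\sqrt{6B_1+3B_2}+\sqrt{B_3+6B_4+3B_5}.
\end{equation}
\end{theorem}

For comparison, \cite[Theorem 4.1]{KRT17} assumes in addition that $\sum_k\|D_kF\|^2<\infty$ and asserts, for $r,s,t\in(1,\infty)$ with $\frac1r+\frac1s+\frac1t=1$, that
\begin{align*}
d_K(F,N)&\le\sqrt{\tfrac{15}4B_1}+\sqrt{\tfrac34B_2}+\sqrt{B_3}+\sqrt{6B_4}+\sqrt{3B_5}+\frac{\sqrt{2\pi}}8\sum_k\frac{\E[|D_kF|^3]}{\sqrt{p_kq_k}}\\
&\quad+\frac12\big(\E[|F|^r]\big)^{1/r}\sum_k\frac{(\E[|D_kF|^{2s}])^{1/s}(\E[|D_kF|^t])^{1/t}}{\sqrt{p_kq_k}}.
\end{align*}
By subadditivity of the square root, \eqref{eq:main} implies this inequality, even with $\frac{15}4$ lowered to $\frac32$ and the last two terms deleted.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $B_3<\infty$, so that $a_k\in L^4$ for all $k$. Fix $z\in\R$ and let $f$ and $w$ be as in Proposition \ref{prop:stein}. Since $f'$ takes its values in an interval of length one and $|w|\le1$, we have
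\begin{equation}\label{eq:variances}
\Var[f'(F)]\le\tfrac14\qquad\text{and}\qquad\Var[w(F)]\le1 .
\end{equation}
Put
\[
\Gamma_n:=\sum_{k=1}^na_k\widetilde a_k,\qquad R_k:=D_kf(F)-f'(F)\,a_k,\qquad u_k:=\sigma_k^{-1}a_k|\widetilde a_k|.
\]
All of these are square-integrable. Proposition \ref{prop:cov}, applied with $G=F$ and with $G=f(F)$, gives
\[
1=\lim_{n\to\infty}\E[\Gamma_n]\qquad\text{and}\qquad\E[Ff(F)]=\lim_{n\to\infty}\Big(\E[f'(F)\Gamma_n]+\sum_{k=1}^n\E[\widetilde a_kR_k]\Big).
\]
Hence, by \eqref{eq:stein},
\begin{equation}\label{eq:split}
\Phi(z)-P(F\le z)=\E[Ff(F)]-\E[f'(F)]=\lim_{n\to\infty}\Big(\Cov(f'(F),\Gamma_n)+\sum_{k=1}^n\E[\widetilde a_kR_k]\Big).
\end{equation}

For the covariance, \eqref{eq:CS1}, \eqref{eq:variances} and Proposition \ref{prop:gradient} with $K=\{1,\dots,n\}$ yield
\[
|\Cov(f'(F),\Gamma_n)|\le\tfrac12\Big(\sum_\ell\|D_\ell\Gamma_n\|^2\Big)^{1/2}\le\tfrac12\sqrt{6B_1+3B_2}.
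\]

For the remainder, note that $F$ equals $F_k^+$ or $F_k^-$. By \eqref{eq:dominate} and the monotonicity of $w$,
\begin{align*}
|R_k|=\sigma_k\Big|\int_{F_k^-}^{F_k^+}\big(f'(x)-f'(F)\big)\,dx\Big|
&\le\sigma_k(F_k^+-F_k^-)\big(w(F_k^+)-w(F_k^-)\big)\\
&=\sigma_k^{-1}a_k\,D_kw(F),
\end{align*}
so that $|\widetilde a_kR_k|\le u_kD_kw(F)$. The Cauchy-Schwarz inequality gives $\sum_k\|u_k\|^2\le B_3$, and Proposition \ref{prop:gradient} with $K=\{k\}$ gives $\sum_{k,\ell}\|D_\ell u_k\|^2\le6B_4+3B_5$. Therefore, by \eqref{eq:CS2} and \eqref{eq:variances},
\[
\Big|\sum_{k=1}^n\E[\widetilde a_kR_k]\Big|\le\sum_{k=1}^n\E[u_kD_kw(F)]\le\sqrt{B_3+6B_4+3B_5}.
\]
Neither bound depends on $n$ or $z$, so \eqref{eq:main} follows from \eqref{eq:split}.
\end{proof}

\section{Application to the Erd\H{o}s-R\'enyi random graph\\ and proof of Theorem \ref{thm:triangles}}\label{sec:graph}

Number the edges of the complete graph on $n$ vertices, and let $X_k=+1$ mean that edge $k$ is present in $G(n,p)$. Put $\lambda:=np^2$, $\mu:=\lambda+\lambda^4$ and $q:=1-p$. Since triangles without a common edge are independent and $q\asymp1$,
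\[
v:=\Var[T]=\binom n3(p^3-p^6)+12\binom n4(p^5-p^6)\asymp n^3p^3(1+\lambda).
\]
The gradients below are those computed in \cite[Section 5]{KRT17}.

\begin{proof}[Proof of Theorem \ref{thm:triangles}]
The variable $T_k^+-T_k^-$ counts the paths of length two between the endpoints of edge $k$. It is binomial with parameters $n-2$ and $p^2$, so $\E[a_k^4]=\cO(p^2\mu/v^2)$. Next, $b_{k\ell}=0$ unless the edges $k$ and $\ell$ share exactly one vertex. In that case $b_{k\ell}$ is $pq/\sqrt v$ times the indicator that the edge completing them to a triangle is present. For fixed $\ell$, different $k$ have different completing edges. Hence, for $j$ and $k$ adjacent to $\ell$,
\[
\E[b_{j\ell}^2b_{k\ell}^2]=\frac{(pq)^4}{v^2}\cdot\begin{cases}p&\text{if }j=k,\\p^2&\text{if }j\ne k.\end{cases}
\]
There are $\cO(n^3)$ triples $(j,k,\ell)$ of the first kind and $\cO(n^4)$ of the second. Using $\|a_ja_k\|^2\le\E[a_k^4]$ and $np\to\infty$, we obtain the first row of the following table of upper bounds, valid up to constant factors. The second row follows from $v\asymp n^4p^5$ and $\mu\asymp\lambda^4$, the third from $v\asymp n^3p^3$ and $\mu\asymp\lambda$.
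\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
&B_1&B_2&B_3&B_4&B_5\\\hline
\text{all }\alpha&n^4p^4\mu^{1/2}v^{-2}&n^4p^5v^{-2}&n^2p\mu v^{-2}&n^3p^{5/2}\mu^{1/2}v^{-2}&n^3p^3v^{-2}\\
\alpha\le\frac12&(np)^{-2}&n^{-4}p^{-5}&n^{-2}p^{-1}&n^{-3}p^{-7/2}&n^{-5}p^{-7}\\
\alpha>\frac12&n^{-3/2}p^{-1}&n^{-2}p^{-1}&(np)^{-3}&(np)^{-5/2}&(np)^{-3}
\end{array}
\]
If $\alpha\le\frac12$, then $\lambda$ is bounded away from zero and every entry of the second row is $\cO((np)^{-2})$. Theorem \ref{thm:main} thus gives $d_K(F,N)=\cO(n^{-1+\alpha})$. If $\alpha>\frac12$, the entries for $B_1$ and $B_4$ dominate the third row, and
\[
d_K(F,N)=\cO\big(n^{-3/4+\alpha/2}+n^{-5(1-\alpha)/4}\big).
\]
The first summand is at least as large as the second exactly when $\alpha\le\frac23$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGH} S.~G. Bobkov, F.~G\"otze and C.~Houdr\'e, \emph{On Gaussian and Bernoulli covariance representations}, Bernoulli \textbf{7} (2001), 439--451.

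\bibitem{Cha08} S.~Chatterjee, \emph{A new method of normal approximation}, Ann. Probab. \textbf{36} (2008), 1584--1610.

\bibitem{Cha09} S.~Chatterjee, \emph{Fluctuations of eigenvalues and second order Poincar\'e inequalities}, Probab. Theory Related Fields \textbf{143} (2009), 1--40.

\bibitem{CGS} L.~H.~Y. Chen, L.~Goldstein and Q.-M. Shao, \emph{Normal Approximation by Stein's Method}, Springer, 2011.

\bibitem{Doe} C.~D\"obler, \emph{A note on the solution to the standard normal Stein equation}, arXiv:2610.25992 (2026).

\bibitem{ERTZ} P.~Eichelsbacher, B.~Redno\ss, C.~Th\"ale and G.~Zheng, \emph{A simplified second-order Gaussian Poincar\'e inequality in discrete setting with applications}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{59} (2023), 271--302; arXiv:2108.05216.

\bibitem{KRT16} K.~Krokowski, A.~Reichenbachs and C.~Th\"ale, \emph{Berry-Esseen bounds and multivariate limit theorems for functionals of Rademacher sequences}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{52} (2016), 763--803.

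\bibitem{KRT17} K.~Krokowski, A.~Reichenbachs and C.~Th\"ale, \emph{Discrete Malliavin-Stein method: Berry-Esseen bounds for random graphs and percolation}, Ann. Probab. \textbf{45} (2017), 1071--1109; arXiv:1503.01029.

\bibitem{LPY} R.~Lachi\`eze-Rey, G.~Peccati and X.~Yang, \emph{Quantitative two-scale stabilization on the Poisson space}, Ann. Appl. Probab. \textbf{32} (2022), 3085--3145.

\bibitem{LPS} G.~Last, G.~Peccati and M.~Schulte, \emph{Normal approximation on Poisson spaces: Mehler's formula, second order Poincar\'e inequalities and stabilization}, Probab. Theory Related Fields \textbf{165} (2016), 667--723.

\bibitem{NPR09} I.~Nourdin, G.~Peccati and G.~Reinert, \emph{Second order Poincar\'e inequalities and CLTs on Wiener space}, J. Funct. Anal. \textbf{257} (2009), 593--609.

\bibitem{NPR10} I.~Nourdin, G.~Peccati and G.~Reinert, \emph{Stein's method and stochastic analysis of Rademacher functionals}, Electron. J. Probab. \textbf{15} (2010), 1703--1742.

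\bibitem{Pri} N.~Privault, \emph{Stochastic analysis of Bernoulli processes}, Probab. Surv. \textbf{5} (2008), 435--483.

\bibitem{PS} N.~Privault and G.~Serafin, \emph{Normal approximation for sums of weighted $U$-statistics -- application to Kolmogorov bounds in random subgraph counting}, Bernoulli \textbf{26} (2020), 587--615.

\bibitem{SZ} Q.-M. Shao and Z.-S. Zhang, \emph{Berry-Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs}, Ann. Probab. \textbf{47} (2019), 61--108.

\bibitem{SuZheng} Z.~Su and H.~Zheng, \emph{Berry-Esseen bounds for faces in unimodular triangulations of random polytopes}, arXiv:2610.28088 (2026).

\end{thebibliography}

\end{document}
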